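\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{Phase from Recurrences: A Complete Criterion for Oscillatory Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The osculating circle has been proposed as the basis of a coordinate-independent phase for general oscillatory systems. We prove that on the R\"ossler and Lorenz attractors this phase drifts without bound under arbitrarily small smooth noise, and we replace it. Every method with finite memory that is free of such drift, and insensitive to playback speed, turns out to integrate a closed one-form, up to a bounded error. One linear programme on the recurrences of a noisy record finds a monotone phase whenever any such method can. If the record covers the attractor, the result is certified for all of its trajectories. The construction works in any dimension and needs no projection, section or derivative. It also gives a finite-data criterion for permanent phase locking and an exact Arnold tongue for speed coupling.
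\end{abstract}

\maketitle

\section{Introduction}

Phase analysis reduces an oscillation to one increasing angle, and two systems are phase synchronised when their angles stay a bounded distance apart \cite{RPK}. For chaotic systems the difficulty lies in defining the angle. Thiel \cite{Thiel} proposed to avoid projections and other case-by-case choices by integrating the angular speed on the osculating circle,
\begin{equation}\label{osc}
\omega_{\rm osc}(t)=\kappa(t)\,\|\dot{\mathbf r}(t)\|,
\end{equation}
where $\kappa$ is the curvature of the trajectory. His aim, supported by numerical examples, was a unique, monotone and coordinate-independent phase in any dimension. We show that Eq.~(\ref{osc}) can assign diverging phases to two signals that remain arbitrarily close for ever, and that no local formula fixed in advance can repair it.

We then construct a phase with proven guarantees. Theorem~\ref{class} classifies all noise-stable phase definitions with finite memory, and shows that they are coordinate independent up to a bounded error. Our main result, Theorem~\ref{main}, attaches to a finite noisy record a number $m$, the value of a linear programme. For a sufficiently fine record, a usable phase exists if and only if $m>1$, and the programme then supplies one. The method therefore succeeds on every attractor on which any finite-memory method succeeds.

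We first develop the classification and the construction. We then treat the R\"ossler and Lorenz systems, compare with existing techniques, and turn to synchronisation and higher dimensions. All results are analytical.

\section{Theoretical Background}

A curvature-based phase for planar projections was used by Osipov \emph{et al.}\ \cite{Osipov}, and the integral of Eq.~(\ref{osc}) appears in Ref.~\cite{Pereira} as the length of the Gauss map. Schwabedal \emph{et al.}\ \cite{Schwabedal} optimise a given Poincar\'e section. Wilshin \emph{et al.}\ \cite{Wilshin} estimate the phase as a closed one-form, with a convergence proof, but their method assumes a limit cycle and a plane of circulation.

On the mathematical side, Schwartzman, Fuller, Sullivan and Fried \cite{SFSF} characterised flows with a global section through closed one-forms that grow along trajectories; see Ref.~\cite{FKLZ} for extensions. These criteria involve the infinite-time behaviour of the flow. Circular coordinates \cite{dSMV} and cycling signatures \cite{Bauer} extract angles and loops from finite data, but do not certify that an angle advances on unobserved trajectories. We use tools from both lines of work. To our knowledge, the classification of finite-memory methods and the necessary and sufficient criteria from finite data are new.

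\subsection{Requirements on a Phase}

Let $\dot{\mathbf r}=\vv(\mathbf r)$ be a smooth system in $\R^n$ with flow $\Phi_t$, and write $p_t=\Phi_t(p)$. Let $A$ be a compact connected invariant set, which may be fractal and need not be hyperbolic. An \emph{arc} $\Gamma$ is a finite piece of a trajectory in $A$. Its \emph{size} $|\Gamma|$ is, by a fixed convention, either its duration or its length, and we assume that sizes are unbounded. The two conventions are comparable when $A$ contains no equilibrium. Length is the appropriate one for the Lorenz attractor.

A \emph{rule} assigns to a smooth signal $\gamma:\R\to\R^n$ an angular speed and a phase,
\begin{equation}
\omega[\gamma](t)=F\big(\gamma(t+\cdot)|_{[-L,L]}\big),\quad
\phi[\gamma](t)=\int_0^t\omega[\gamma]\,dt' .
\end{equation}
Here $F$ is any continuous function on an open subset of $C^k([-L,L],\R^n)$ that contains the windows of all trajectories in $A$. The memory $L>0$ and the order $k\ge1$ are arbitrary but finite, and $F$ may be tailored to the system. We call the rule
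\begin{itemize}
\item \emph{stable} if there is $\varepsilon>0$ such that
\begin{equation}\label{stable}
\int_{\R}\big(\omega[\mathbf r+\xi]-\omega[\mathbf r]\big)\,dt=0
\end{equation}
for every trajectory $\mathbf r$ in $A$ and every smooth, compactly supported $\xi$ with $\|\xi\|_{C^k}<\varepsilon$;
\item \emph{geometric} if $\phi[\mathbf r(\lambda\,\cdot)](t)-\phi[\mathbf r](\lambda t)=o(t)$ for all playback speeds $\lambda$ near $1$;
\item \emph{advancing} if the phase gained on every arc is at least $\eta|\Gamma|-C$, for constants $\eta>0$ and $C$.
\end{itemize}
A rule with all three properties is \emph{admissible}. Two phases are \emph{equivalent} if their gains differ by an amount that is bounded over all arcs.

The last two requirements exclude a mere clock and a phase that fails to grow. The first is forced by synchronisation analysis. Suppose that a transient error leaves a non-zero shift in Eq.~(\ref{stable}). By continuity it leaves nearly the same shift on nearby trajectories. If recurrent points are dense in $A$, we can repeat the error at well separated returns of one trajectory, and the phase error grows without bound.

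\subsection{From Recurrences to Closed One-Forms}

Take points $y_1,\dots,y_M\in\R^n$ and a resolution $\rho>0$. Let $B_i$ be the open ball of radius $\rho/2$ about $y_i$, and let $U=\bigcup_iB_i$. A pair $(i,j)$ is \emph{recurrent} if $\|y_i-y_j\|<\rho$. A \emph{cocycle} assigns real increments $c_{ij}$ to the recurrent pairs so that
\begin{equation}\label{cocycle}
c_{ij}+c_{jl}=c_{il}
\end{equation}
whenever all three pairs are recurrent. A \emph{chain} is a sequence $W=(i_0,\dots,i_N)$ whose consecutive pairs are recurrent, and $c(W)$ is the sum of its increments. A path \emph{follows} $W$ if it can be cut into consecutive closed pieces lying in $B_{i_0},\dots,B_{i_N}$.

The next two lemmas are the standard \v{C}ech--de Rham construction \cite{BottTu}, in the form that we need. We write $[p,q]$ for the straight chord from $p$ to $q$.

\begin{lemma}\label{whitney}
Each cocycle determines a smooth closed one-form $\alpha_c$ on $U$ such that
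\[
\Big|\int_\Gamma\alpha_c-c(W)\Big|\le2\max|c_{ij}|
\]
whenever the path $\Gamma$ follows $W$. The left side vanishes if $\Gamma$ is closed and $i_0=i_N$.
\end{lemma}

\begin{proof}
Choose a smooth partition of unity $\chi_j$ on $U$ with $\chi_j=0$ outside $B_j$. On $B_i$ put $f_i=\sum_jc_{ij}\chi_j$; only recurrent pairs contribute. By Eq.~(\ref{cocycle}), $f_i-f_l=c_{il}$ on $B_i\cap B_l$, so $\alpha_c=df_i$ is well defined. Summing over the pieces of $\Gamma$ gives
\[
\int_\Gamma\alpha_c=c(W)+f_{i_N}(\text{end})-f_{i_0}(\text{start}),
\]
and $|f_i|\le\max|c_{ij}|$.
\end{proof}

\begin{lemma}\label{local}
Let $c(p,q)$ be defined and continuous for nearby $p,q\in A$, with $c(p,q)+c(q,u)=c(p,u)$ for nearby triples. Then there are a smooth closed one-form $\alpha$ near $A$ and a continuous $g:A\to\R$ such that, for all sufficiently close $p,q$,
\begin{equation}\label{chord}
c(p,q)=\int_{[p,q]}\alpha+g(q)-g(p).
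\end{equation}
\end{lemma}

\begin{proof}
Cover $A$ by small balls $B_i$ with centres $y_i\in A$, and apply Lemma~\ref{whitney} to $c_{ij}=c(y_i,y_j)$. The function $g(p)=c(y_i,p)-f_i(p)$ does not depend on the ball $B_i\ni p$. Equation~(\ref{chord}) holds whenever $p$ and $q$ share a ball, as all sufficiently close pairs do by compactness.
\end{proof}

\subsection{Classification of Stable Phases}

Call $\gamma$ a \emph{$\delta$-trajectory} if it stays within $\delta$ of $A$ and $\|\dot\gamma-\vv(\gamma)\|_{C^{k-1}}<\delta$. This allows for small smooth noise, weak coupling and slight changes of playback speed.

\begin{theorem}\label{class}
For every stable rule there are a smooth closed one-form $\alpha$ near $A$ and constants $\nu$, $C$ and $\delta>0$ such that
\begin{equation}\label{rep}
\Big|\int_{t}^{t'}\omega[\gamma]\,ds-\nu\,(t'-t)-\int_{\gamma|_{[t,t']}}\alpha\Big|\le C
\end{equation}
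for all $\delta$-trajectories and all $t<t'$. If the rule is geometric, then $\nu=0$. Conversely, $\omega[\gamma]=\alpha(\dot\gamma)$ is stable and geometric for every closed $\alpha$ near $A$.
\end{theorem}

This is an analogue, for rules with memory near an arbitrary invariant set, of the classical fact that null Lagrangians are total derivatives \cite{Olver}. The proof measures the phase cost of switching from one trajectory to a neighbouring one.

\begin{proof}
The windows of trajectories in $A$ form a compact set, so $F$ is defined and bounded on a uniform neighbourhood of that set. Write $\omega(p)$ for the angular speed of the trajectory $p_t$ at $t=0$. Put $\ell=L+1$, and fix a smooth increasing step $\zeta$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[1,\infty)$.

\emph{Step 1: switching costs.} For nearby $p,q\in A$ let $\gamma_{pq}(t)=(1-\zeta(t))p_t+\zeta(t)q_t$, and define
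\begin{align*}
c(p,q)={}&\int_{-\ell}^0\big(\omega[\gamma_{pq}]-\omega(p_t)\big)dt\\
&+\int_0^{\ell}\big(\omega[\gamma_{pq}]-\omega(q_t)\big)dt .
\end{align*}
This function is continuous, and $c(p,p)=0$. If a signal makes such switches at least $2\ell$ apart, no window sees two of them. Its gain is then the sum of the gains along its trajectory pieces and of the costs $c$.

Write $I_{pq}(s,t)=\int_s^t(\omega(q_{t'})-\omega(p_{t'}))dt'$. Switch from the trajectory of $p$ to that of $q$ at a time $s\in[0,4\ell]$, and back at time $6\ell$. For $q$ near $p$ this is a small, compactly supported perturbation, so stability gives
\[
c(p_s,q_s)+I_{pq}(s,6\ell)+c(q_{6\ell},p_{6\ell})=0 .
\]
Subtracting the case $s=0$, we obtain
\begin{equation}\label{transport}
c(p_s,q_s)=c(p,q)+I_{pq}(0,s),\quad 0\le s\le4\ell .
\end{equation}
Next switch $p\to q\to u\to p$ at times $0,2\ell,4\ell$. Stability gives
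\begin{align*}
c(p,q)&+I_{pq}(0,2\ell)+c(q_{2\ell},u_{2\ell})\\
&+I_{pu}(2\ell,4\ell)+c(u_{4\ell},p_{4\ell})=0 .
\end{align*}
On inserting Eq.~(\ref{transport}), all the integrals cancel and $c(p,q)+c(q,u)+c(u,p)=0$ remains. Taking $u=p$ shows that $c$ is antisymmetric. Lemma~\ref{local} now supplies $\alpha$ and $g$.

\emph{Step 2: true trajectories.} Fix a small $h>0$ that divides $2\ell$, and put $e(p)=\int_0^h\omega(p_t)dt-c(p,p_h)$. For $q$ near $p$,
\begin{align*}
c(q,q_h)&=c(q,p)+c(p,p_h)+c(p_h,q_h)\\
&=c(p,p_h)+I_{pq}(0,h),
\end{align*}
so $e(q)=e(p)$. As $A$ is connected, $e$ is a constant, which we call $\nu h$. For small $h$ the arc from $p$ to $p_h$ and its chord lie in a ball on which $\alpha$ is exact. Hence
\begin{equation}\label{onarc}
\int_0^h\omega(p_t)dt=\nu h+\int_{p_{[0,h]}}\alpha+g(p_h)-g(p).
\end{equation}

\emph{Step 3: $\delta$-trajectories.} Let $t_j=2\ell j$, and choose $p^j\in A$ within $\delta$ of $\gamma(t_j)$. By Gr\"onwall's inequality and differentiation of the equation of motion, $\gamma$ is $C^k$-close to $p^j_{t-t_j}$ for $|t-t_j|\le10\ell$, uniformly as $\delta\to0$. Let $\tilde\gamma$ be the signal that switches to this trajectory at time $t_j$, for every $j$. It is uniformly $C^k$-close to $\gamma$.

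Add Eq.~(\ref{onarc}) over the pieces of $\tilde\gamma$ and Eq.~(\ref{chord}) over its switches. The terms in $g$ telescope. Up to a bounded error, the gain of $\tilde\gamma$ is therefore $\nu(t'-t)$ plus the integral of $\alpha$ along a broken path uniformly close to $\gamma$. Since $\alpha$ is closed, that integral differs from the one along $\gamma$ only by two short end chords.

It remains to compare the gains of $\tilde\gamma$ and $\gamma$. Consider the hybrids $\gamma_j=\tilde\gamma+\zeta(t-t_j)(\gamma-\tilde\gamma)$. The signals $\gamma_j$ and $\gamma_{j+1}$ differ only for $|t-t_j|\le3\ell$. Splice both, in the same way, into $p^j_{t-t_j}$ on $6\ell\le|t-t_j|\le8\ell$. This does not alter the difference of their angular speeds, and both spliced signals satisfy Eq.~(\ref{stable}). Thus $\int_\R(\omega[\gamma_{j+1}]-\omega[\gamma_j])dt=0$, and by summation
\[
\int_\R\big(\omega[\gamma_j]-\omega[\gamma_i]\big)dt=0\qquad(i<j).
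\]
The integrand is bounded and vanishes outside $[t_i-\ell,t_j+\ell]$. On $[t_i+\ell,t_j-\ell]$ it equals $\omega[\tilde\gamma]-\omega[\gamma]$. This proves Eq.~(\ref{rep}).

Applying Eq.~(\ref{rep}) to $\mathbf r$ and $\mathbf r(\lambda\,\cdot)$ shows that a geometric rule has $\nu(1-\lambda)t=o(t)$, so $\nu=0$. The converse holds because integrals of closed forms are invariant under homotopy and reparametrisation.
\end{proof}

\subsection{Coordinate Independence}

\begin{corollary}\label{coord}
Let $H:A\to A'$ be a homeomorphism that takes trajectories to trajectories. For each stable geometric phase on $A'$ there is one on $A$ such that the gains on $H(\Gamma)$ and $\Gamma$ differ by a bounded amount.
\end{corollary}

\begin{proof}
Let $\alpha'$ represent the given phase. Apply Lemma~\ref{local} to $c(p,q)=\int_{[H(p),H(q)]}\alpha'$, and sum Eq.~(\ref{chord}) over a fine subdivision of $\Gamma$.
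\end{proof}

A smooth change of coordinates distorts sizes by a bounded factor, so it also preserves admissibility. The bounded error cannot be removed in general. Each $\Phi_s$ is itself a change of coordinates that preserves the equations, so an exactly coordinate-free angular speed would be constant along trajectories.

The theorem also shows that a phase has to be adapted to the system.

\begin{corollary}\label{nogo}
Let $n\ge3$. No rule whose $F$ is defined and continuous on all windows with non-vanishing velocity is admissible on every periodic orbit of every system.
\end{corollary}

\begin{proof}
Suppose that one is. Every regular simple closed curve is a periodic orbit of some system. By Theorem~\ref{class}, its gain per circuit is unchanged by small smooth deformations. The gain thus has the same value $G$ on all unknotted curves. For $0<s<1$ the curves
\[
\big((1+s\cos t)\cos2t,\ (1+s\cos t)\sin2t,\ s\sin t\big)
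\]
are unknotted, and as $s\to0$ they converge smoothly to a circle traversed twice. Hence $G=2G$, so $G=0$ and the rule does not advance.
\end{proof}

\section{Methodology}

\subsection{The Linear Programme}

A \emph{record} consists of samples $y_i$, a resolution $\rho$, and a finite list of chains called \emph{segments}. For a time series, the segments are runs of consecutive samples. The samples may be noisy and need not lie on $A$. The record is \emph{faithful} at size $\tau$ if
\begin{itemize}
\item[(F1)] the balls $B_i$ cover $A$, and each of them meets $A$;
\item[(F2)] every segment is followed by some arc of size $\tau$;
\item[(F3)] every arc of size $\tau$ follows some segment.
\end{itemize}
Section~\ref{high} gives a sampling condition that ensures this. We compute
\begin{equation}\label{LP}
m=\max_{c}\ \min_{W}\ c(W),
\end{equation}
where $W$ runs over the segments and $c$ over the cocycles with $|c_{ij}|\le1$. This is a linear programme with integer coefficients, of size polynomial in the record. It has a rational optimiser. The condition $m>1$ says that each segment gains more phase than can be lost across one recurrence.

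\begin{theorem}\label{main}
\emph{(a)} Suppose that a faithful record has $m>1$, with rational optimiser $c$. Then $\alpha_c$ is admissible, and on every arc in $A$, recorded or not,
\begin{equation}\label{sound}
\int_\Gamma\alpha_c\ge\frac{m-1}{\tau}\,|\Gamma|-C .
\end{equation}
A positive multiple of this phase is a smooth state function $\theta:U\to\R/2\pi\mathbb Z$. It is equivalent to a state function that increases strictly along every non-constant trajectory in $A$, and which is smooth if $A$ contains no equilibrium.

\emph{(b)} Suppose that some rule is admissible. Then there are $\rho_0,\Lambda,\eta>0$ and $C\ge0$ such that every faithful record with $\rho<\rho_0$ has
\begin{equation}\label{complete}
m\ge\frac{\eta\tau-C}{\Lambda\rho}-1,
\end{equation}
and carries a cocycle whose phase is equivalent to that rule. If $A$ contains no equilibrium, we may take $C=0$.

\emph{(c)} Faithful records exist for all $\rho$ and $\tau$. Hence $A$ has an admissible phase if and only if $m>1$ for some faithful record. In that case $m>1$ for every faithful record with $\rho$ small enough and $\tau$ large enough.
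\end{theorem}

\begin{proof}
(a) By (F3), an arc of size $N\tau$ follows $N$ segments in succession. The last ball of one segment meets the first ball of the next, so together they form a chain $W$ with $c(W)\ge Nm-(N-1)$. By Lemma~\ref{whitney} the arc gains at least $N(m-1)-1$. A remainder of size less than $\tau$ has bounded length, and hence bounded gain. This proves Eq.~(\ref{sound}), and Theorem~\ref{class} gives admissibility.

Let $D$ be a common denominator of the $c_{ij}$. By Lemma~\ref{whitney}, every loop integral of $D\alpha_c$ is an integer. Thus $2\pi D\alpha_c=d\theta$ for a circle-valued $\theta$.

Without equilibria we use the classical averaging device \cite{SFSF}. For any advancing closed form $\alpha$, put
\begin{equation}\label{average}
\bar\alpha=\frac1T\int_0^T\Phi_s^*\alpha\,ds,\qquad
\bar\alpha(\vv)(p)=\frac1T\int_{p_{[0,T]}}\alpha .
\end{equation}
Near $A$ the form $\bar\alpha-\alpha$ is exact, and $\bar\alpha(\vv)>0$ on $A$ for large $T$. We apply this to $d\theta$.

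With equilibria, Eq.~(\ref{sound}) forces size to mean length. Choose $\eta'>0$ with $\int_\Gamma d\theta\ge\eta'|\Gamma|-C'$. As in ergodic optimisation \cite{Jenkinson}, define
\[
g(p)=\inf_{t\ge0}\Big(\int_{p_{[0,t]}}d\theta-\eta'\,|p_{[0,t]}|\Big)\in[-C',0].
\]
For $\Gamma=p_{[0,t]}$ we have $g(p)\le\int_\Gamma d\theta-\eta'|\Gamma|+g(p_t)$. So $\theta+g$, which is continuous along trajectories, gains at least $\eta'|\Gamma|$ on every arc.

(b) By Theorem~\ref{class} the rule is equivalent to a closed form $\alpha$ with $\int_\Gamma\alpha\ge\eta|\Gamma|-C$. Without equilibria, Eq.~(\ref{average}) lets us take $C=0$, with a new $\eta$. Choose $\rho_0$ and $\Lambda$ so that $\alpha$ is defined, with $\|\alpha\|\le\Lambda$, within $2\rho_0$ of $A$. Put $c_{ij}=\int_{[y_i,y_j]}\alpha$.

By (F1), any triangle of mutually recurrent samples lies within $3\rho/2$ of $A$. Stokes' theorem shows that $c$ is a cocycle, and clearly $|c_{ij}|\le\Lambda\rho$. A path following $W$ can be deformed inside $U$ into the polygon of $W$ together with two end chords shorter than $\rho/2$. Therefore
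\begin{equation}\label{approx}
\Big|c(W)-\int_\Gamma\alpha\Big|\le\Lambda\rho .
\end{equation}
With (F2), the feasible cocycle $c/(\Lambda\rho)$ gives Eq.~(\ref{complete}). Every arc follows some chain, so Eq.~(\ref{approx}) and Lemma~\ref{whitney} show that $\alpha_c$ is equivalent to $\alpha$.

(c) Take a finite $\rho/4$-dense subset of $A$ as the samples. Arcs of size $\tau$ have bounded length, so each follows a chain with a bounded number of entries. There are finitely many such chains, and we take those that occur as the segments. The remaining claims follow from (a) and (b).
\end{proof}

The threshold is sharp. Let $A$ be one equilibrium, let size mean duration, and take a single segment of two nearby samples. Then $m=1$, and no phase advances.

A small $m$ is also informative. The proof of (b) shows that every closed form bounded by $\Lambda$ within $2\rho$ of $A$ gains at most $(m+1)\Lambda\rho$ on some arc of size $\tau$.

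Along a time series the phase is the running sum of the $c_{ij}$, so no derivative is estimated. By Lemma~\ref{whitney}, two paths following the same chain have gains within $4\max|c_{ij}|$ of each other, however long and rough they are.

\subsection{The Most Uniform Phase}

A variant of the programme selects among the admissible phases. Let size mean duration. For an admissible $\alpha$, let $\Omega_+$ and $\Omega_-$ be the largest and smallest means of $\alpha(\vv)$ over the invariant probability measures on $A$. Define
\[
Q_*=\inf_\alpha\ \Omega_+/\Omega_-\ \ge1 .
\]
This coordinate-independent number is the spread of frequencies that no choice of phase can remove. We use two standard facts \cite{Jenkinson}. Each of $\Omega_\pm$ is the mean frequency of some trajectory, and averages over a time $T$ approach the interval $[\Omega_-,\Omega_+]$ uniformly as $T\to\infty$.

\begin{proposition}\label{optimal}
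Suppose that $A$ has an admissible phase. For a faithful record, minimise $Q$ over numbers $Q,K$ and cocycles $c$, subject to
\begin{equation}\label{LP2}
|c_{ij}|\le K,\qquad 1+K\le c(W)\le Q-K
\end{equation}
for all recurrent pairs and all segments. Every feasible point gives an admissible phase with $Q_*\le\Omega_+/\Omega_-\le Q$. For fixed $\tau$, the minimum tends to $Q_*$ as $\rho\to0$.
\end{proposition}

\begin{proof}
Concatenating segments as in Theorem~\ref{main}(a) gives $1\le\tau\Omega_-\le\tau\Omega_+\le Q$. Conversely, let $Q'>Q_*$. Averaging and rescaling give a closed $\alpha$ with $1\le\alpha(\vv)\le Q'$ on $A$. Divide its chord cocycle by $\tau-2\Lambda\rho$. By Eq.~(\ref{approx}), for small $\rho$ the result is feasible with
\[
K=\frac{\Lambda\rho}{\tau-2\Lambda\rho},\qquad
Q=\frac{Q'\tau+2\Lambda\rho}{\tau-2\Lambda\rho}.\qedhere
\]
\end{proof}

\section{Application to the R\"ossler System}

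A phase cannot be unique in general, since a quasi-periodic torus has two independent ones. It is unique for the classical R\"ossler attractor, as a consequence of the following statement.

\begin{proposition}\label{count}
Let $\Sigma$ be a compact convex piece of a hyperplane, transverse to the flow. Suppose that its forward orbit has compact closure $\mathcal T$, and let $A=\bigcap_{t\ge0}\Phi_t(\mathcal T)$. Assume that
\begin{itemize}
\item the points of $\Sigma$ that return form disjoint path-connected sets $\Sigma_1,\dots,\Sigma_J$, on each of which the return time is continuous;
\item near $\Sigma$, the set $A$ meets the hyperplane only in $\Sigma$;
\item arcs that avoid $\Sigma$ have bounded size.
\end{itemize}
Let $N_j$ count the crossings of $\Sigma_j$. Then every stable geometric phase is equivalent to $\sum_ja_jN_j$ for some constants $a_j$, and $2\pi\sum_jN_j$ is equivalent to an admissible phase.
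\end{proposition}

\begin{proof}
Represent the phase by a closed form $\alpha$. For large $T$ the equivalent form $\Phi_T^*\alpha$ is defined near all of $\mathcal T$, and on $\Sigma$ it has a bounded primitive $f$. For $p\in\Sigma_j$, follow the flow to the next return and close the path by a chord. This loop varies continuously with $p$, so its integral is a constant $a_j$. Over successive returns the chord contributions are differences of $f$, and they telescope.

For the second claim, let $d_\Sigma$ be the signed distance from the hyperplane, increasing along the flow. Take the differential of $2\pi\zeta(d_\Sigma/\varepsilon)$ in a thin slab about a slight enlargement of $\Sigma$, and zero elsewhere. The side wall of the slab misses $A$, so this form is smooth and closed near $A$. It gains $2\pi$ per crossing, and it advances by the third assumption.
\end{proof}

Consider the R\"ossler system
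\begin{equation}\label{ross}
\dot x=-y-z,\quad\dot y=x+ay,\quad\dot z=b+z(x-c).
\end{equation}
For $a=b=0.2$ and $c=5.7$ there is a computer-assisted proof that the return map of the half-plane $\{x=0,\ \dot x>0\}$ is defined and continuous on a rectangle, which it maps into itself (Ref.~\cite{CAPD}, Sec.~3.2). Proposition~\ref{count} applies to the resulting attracting set with $J=1$.

Thus $m>1$ for every sufficiently fine faithful record, in any smooth coordinates. The programme recovers the number of revolutions, up to a constant factor and a bounded error, without being given the section. Once we fix the factor at $2\pi$ per revolution, all admissible phases are equivalent.

\section{Comparative Analysis with Existing Techniques}

\subsection{Hilbert Transform and Projection Methods}

A Hilbert or wavelet phase with a kernel of finite support is a rule in our sense, provided that its complex signal does not vanish on $A$. The angles $\arg(x+iy)$ and $\arg(\dot x+i\dot y)$ define closed forms, provided that $A$ avoids their singular sets. Whenever one of these phases is admissible, Theorem~\ref{main}(b) reproduces it. Each of them tries one candidate, so its failure says little about the system. Equation~(\ref{LP}) searches all candidates at the given resolution.

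\subsection{Osculating Circle Method}

The osculating phase is monotone and geometric, but it is not stable. Let $\mathbf T$ and $\mathbf N$ be the unit tangent and normal, and let $s$ be arc length. Put $\mathbf D=d\mathbf N/ds+\kappa\mathbf T$. This vector is orthogonal to $\mathbf T$ and $\mathbf N$, and in three dimensions it is the torsion times the binormal.

\begin{proposition}\label{drift}
Let $\mathbf r$ be a recurrent trajectory with $\kappa\ne0$ and $\mathbf D\ne0$ at some time. For all $k$ and all $\varepsilon>0$ there is a smooth $\xi$ with $\|\xi\|_{C^k}<\varepsilon$ such that
\[
\phi_{\rm osc}[\mathbf r+\xi](t)-\phi_{\rm osc}[\mathbf r](t)\to\infty .
\]
\end{proposition}

\begin{proof}
We use the classical first variation of total curvature, on an interval where $\kappa$ and $\mathbf D$ do not vanish. We have $\omega_{\rm osc}=\|\dot{\mathbf T}\|$, and the variation $\delta\mathbf T$ is the part of $\dot\xi/\|\dot{\mathbf r}\|$ orthogonal to $\mathbf T$. For $\xi$ supported in the interval,
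\[
\delta\!\int\omega_{\rm osc}\,dt=-\!\int\dot{\mathbf N}\cdot\delta\mathbf T\,dt=\int\dot{\mathbf D}\cdot\xi\,dt .
\]
If $\mathbf D$ were constant, differentiating $\mathbf D\cdot\mathbf N=0$ would give $\|\mathbf D\|^2=0$. So some arbitrarily small $\xi$ leaves a positive shift. By continuity it leaves at least half that shift at every sufficiently close return. We repeat it at infinitely many disjoint returns.
\end{proof}

For $b\ne0$ this applies to \emph{every} non-constant recurrent trajectory of Eq.~(\ref{ross}). Such a trajectory is not a straight line. If it violated the hypothesis, it would by analyticity lie in a plane
\[
P=n_1x+n_2y+n_3z-n_0=0,
\]
and it would also satisfy $\dot P=0$. The quadratic part of $\dot P$ is $n_3xz$, a product of real linear forms. Unless $\dot P$ vanishes on the whole plane, the trajectory therefore lies on a parabola, a hyperbola or a union of lines. None of these carries recurrent motion, so $P$ divides $\dot P$.

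If $n_3\ne0$, comparing quadratic parts gives $n_1=n_2=0$. The plane is then $z=z_0$, and $b+z_0(x-c)\equiv0$ forces $b=0$. If $n_3=0$, the coefficient of $z$ gives $n_1=0$, and that of $x$ then gives $n_2=0$. Both cases are impossible.

\section{Application to Lorenz Systems}

The same failure occurs in the Lorenz system
\[
\dot x=\sigma(y-x),\quad\dot y=x(r-z)-y,\quad\dot z=xy-\beta z,
\]
for all parameters with $\sigma\ne0$. The quadratic part of $\dot P$ is now $x(n_3y-n_2z)$, again a product of linear forms, so $P$ would have to divide $\dot P$. The vector $(n_1,n_2,n_3)$ is orthogonal to $(0,n_3,-n_2)$ and cannot be a multiple of it. This leaves only $n_2=n_3=0$, but no plane $x=\text{const}$ is invariant. Proposition~\ref{drift} thus applies to every non-constant recurrent trajectory.

Our method applies despite the two lobes and the equilibrium, with size meaning length. In the symmetric geometric Lorenz model \cite{GW}, a square section returns into itself, apart from a central line that flows into the saddle. The return time is continuous on the two halves, and arcs between returns have bounded length. By Proposition~\ref{count} an admissible phase exists, so the programme finds one, and each is equivalent to $a_LN_L+a_RN_R$.

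If a phase respects the symmetry that exchanges the lobes, we may average over that symmetry. The phase is then equivalent to a multiple of $N_L+N_R$. The symmetric phase of this model is therefore unique up to scale.

\section{Application to Synchronisation Analysis}

\subsection{Permanent Locking from a Finite Record}

Boundedness of a phase difference concerns infinite time. It is usually assessed through statistical indicators, such as correlations of recurrence probabilities \cite{Romano} or of angular speeds \cite{Thiel}. For state functions it has an exact finite test.

Let $A$ now be an invariant set of the coupled system. Let $\psi=\theta_1-\theta_2$, or any integer combination, be formed from smooth circle-valued phases near $A$. Take joint samples $y_1,\dots,y_M$ of one arc, which follows the chain $(1,\dots,M)$. Assume (F1), and assume that $\|\nabla\psi\|\le\Lambda$ on $U$ with $\Lambda\rho<\pi$. Let $\psi_i$ be the values $\psi(y_i)$, unwrapped so that $|\psi_{i+1}-\psi_i|<\pi$.

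An \emph{$\varepsilon$-kicked trajectory} alternates arcs of at least unit duration with jumps shorter than $\varepsilon$ between points of $A$. Locking is \emph{robust} if, for some $\varepsilon>0$, the unwrapped $\psi$ is bounded along each such trajectory.

\begin{theorem}\label{lock}
Suppose that
\begin{equation}\label{test}
|\psi_i-\psi_j|<\pi\quad\text{for every recurrent pair }(i,j).
\end{equation}
Then along every path in $U$, for all time, the unwrapped $\psi$ varies by at most $\max\psi_i-\min\psi_i+\Lambda\rho$. In particular, locking is robust. Conversely, let $A$ be the forward limit set of one of its trajectories. If locking is robust, then Eq.~(\ref{test}) holds for every such record with $\rho$ small enough.
\end{theorem}

\begin{proof}
On $B_i$ take the real lift of $\psi$ that equals $\psi_i$ at $y_i$. On an overlap, two lifts differ by a multiple of $2\pi$ whose modulus is less than $\pi+\Lambda\rho<2\pi$. They therefore agree, and define one real function on $U$ with the stated range.

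For the converse, the dense trajectory lets us join any two points of $A$ by a kicked trajectory with arbitrarily small jumps. The change of $\psi$ around a closed $\varepsilon$-kicked trajectory is zero, since otherwise repetition would make it unbounded. The change $G(p)$ from a fixed base point to $p$ is thus independent of the route. Redirecting the last jump shows that $G(q)-G(p)=\int_{[p,q]}d\psi$ for nearby $p,q$.

Choose $p^i\in A\cap B_i$ and put $G_i=G(p^i)+\int_{[p^i,y_i]}d\psi$. For small $\rho$, every recurrent pair has $G_j-G_i=\int_{[y_i,y_j]}d\psi$, which is less than $\pi$ in modulus. Hence $G_i-\psi_i$ is independent of $i$, and Eq.~(\ref{test}) follows.
\end{proof}

\subsection{An Exact Arnold Tongue}

The number $Q_*$ of Proposition~\ref{optimal} has a direct physical meaning. Take two copies of an oscillator with finite $Q_*$, with mismatch $\Delta\ge0$, and couple them through their speeds:
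\begin{align*}
\dot{\mathbf r}_1&=(1+\epsilon g_1)\,\vv(\mathbf r_1),\\
\dot{\mathbf r}_2&=(1+\Delta)(1+\epsilon g_2)\,\vv(\mathbf r_2).
\end{align*}
Here $0<\epsilon<1$, and $g_1,g_2$ are smooth functions of both states with $|g_i|\le1$. Say that the pair \emph{can be locked} if, for some $g_1,g_2$ and some smooth admissible circle-valued $\theta$, the unwrapped difference $\psi=\theta(\mathbf r_2)-\theta(\mathbf r_1)$ is bounded for every initial state in $A\times A$.

\begin{theorem}
The pair can be locked if $\epsilon>\epsilon_*$, and cannot be locked if $\epsilon<\epsilon_*$, where
\[
\epsilon_*=\frac{(1+\Delta)Q_*-1}{(1+\Delta)Q_*+1}.
\]
\end{theorem}

\begin{proof}
Start the first copy on a trajectory of frequency $\Omega_-$ and the second on one of frequency $\Omega_+$. The coupling only reparametrises these trajectories. Locking therefore requires $(1-\epsilon)(1+\Delta)\Omega_+\le(1+\epsilon)\Omega_-$, which implies $\epsilon\ge\epsilon_*$.

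Let $\epsilon>\epsilon_*$. Take a rational optimiser of Eq.~(\ref{LP2}) at small $\rho$, and apply Eq.~(\ref{average}) with large $T$. This gives a smooth circle-valued $\theta$ with
\[
(1-\epsilon)(1+\Delta)\max_Ad\theta(\vv)<(1+\epsilon)\min_Ad\theta(\vv).
\]
Put $g_1=-g_2=\sin\psi$. Then $\dot\psi<0$ whenever $\psi\equiv\pi/2$, and $\dot\psi>0$ whenever $\psi\equiv-\pi/2$, modulo $2\pi$. So $\psi$ is bounded.
\end{proof}

For this class of couplings, the theorem makes exact the picture in which locking is governed by the frequencies of unstable periodic orbits \cite{PZROK}. Sufficient conditions under small phase diffusion were given in Ref.~\cite{JosicMar}, and related designed couplings for limit cycles appear in Ref.~\cite{Yawata}.

\section{Higher-Dimensional Systems}\label{high}

The construction is the same in every dimension, since Eq.~(\ref{LP}) uses only the recurrence matrix and the order of the samples. Let size mean duration, and let $\vv$ have Lipschitz constant $\mu$ and norm at most $V$ on $A$. Sample with step $\Delta t$ and with errors at most $E$. Take segments of duration $\tau$, a multiple of $\Delta t$, whose true initial states are $\delta$-dense in $A$.

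By Gr\"onwall's inequality, every arc of duration $\tau$ stays within $\delta e^{\mu\tau}$ of a sampled arc. The record is therefore faithful if
\begin{equation}
E+V\Delta t+\delta e^{\mu\tau}<\rho/2 .
\end{equation}
Hence $O(\delta^{-d})$ well-placed segments suffice, for any $d$ above the upper box dimension of $A$. The exponent does not involve $n$. A long enough piece of any dense forward trajectory contains such segments. By Corollary~\ref{coord}, all smooth delay embeddings of $A$ give the same admissible phases, up to equivalence.

\section{Implications and Future Directions}

The criterion separates two reasons why a phase analysis can fail. Either the chosen formula was unsuitable, and the programme finds a phase at sufficient resolution, or the attractor has no admissible phase. In the second case $m\le1$ for every faithful record, and no other finite-memory method can succeed.

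Three limitations remain. Coverage, in (F1) and (F3), is an assumption that the data alone cannot confirm. Theorem~\ref{class} does not cover rules with unbounded memory, such as those based on shadowing \cite{Tonjes}. Finally, we have not run the programme, so we do not decide whether the non-phase-coherent R\"ossler attractor or the driven Lorenz response of Ref.~\cite{Thiel} has an admissible phase. For the former, a positive answer could be proved by combining Eq.~(\ref{LP}) with interval arithmetic.

\section{Conclusion}

The osculating circle gives a monotone quantity on any regular trajectory, but torsion makes that quantity drift under arbitrarily small noise. Every stable geometric alternative with finite memory is, up to a bounded error, the integral of a closed one-form. A linear programme on recurrences finds an advancing form whenever one exists and certifies it on the whole attractor. The resulting phases are monotone and independent of coordinates up to a bounded error, and they allow permanent locking to be established from a finite record.

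\begin{thebibliography}{99}
\bibitem{RPK} M. G. Rosenblum, A. S. Pikovsky, and J. Kurths, Phys. Rev. Lett. \textbf{76}, 1804 (1996).
\bibitem{Thiel} M. Thiel, \emph{Osculatory Dynamics: Framework for the Analysis of Oscillatory Systems}, arXiv:2407.00235.
\bibitem{Osipov} G. V. Osipov, B. Hu, C. Zhou, M. V. Ivanchenko, and J. Kurths, Phys. Rev. Lett. \textbf{91}, 024101 (2003).
\bibitem{Pereira} T. Pereira, M. S. Baptista, and J. Kurths, Phys. Lett. A \textbf{362}, 159 (2007).
\bibitem{Schwabedal} J. T. C. Schwabedal, A. Pikovsky, B. Kralemann, and M. Rosenblum, Phys. Rev. E \textbf{85}, 026216 (2012).
\bibitem{Wilshin} S. Wilshin, M. D. Kvalheim, C. Scott, and S. Revzen, arXiv:2203.04498.
\bibitem{SFSF} S. Schwartzman, Ann. Math. \textbf{66}, 270 (1957); F. B. Fuller, Amer. J. Math. \textbf{87}, 473 (1965); D. Sullivan, Invent. Math. \textbf{36}, 225 (1976); D. Fried, Topology \textbf{21}, 353 (1982).
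\bibitem{FKLZ} M. Farber, T. Kappeler, J. Latschev, and E. Zehnder, arXiv:math/0210473; T. Marty, arXiv:2512.05504.
\bibitem{dSMV} V. de Silva, D. Morozov, and M. Vejdemo-Johansson, Discrete Comput. Geom. \textbf{45}, 737 (2011); J. A. Perea, \emph{Sparse circular coordinates via principal $\mathbb Z$-bundles}, in \emph{Topological Data Analysis}, Abel Symposia 15 (Springer, 2020).
\bibitem{Bauer} U. Bauer, D. Hien, O. Junge, K. Mischaikow, and M. Snijders, arXiv:2001.07066; U. Bauer, D. Hien, O. Junge, and K. Mischaikow, arXiv:2312.04734; D. Hien, arXiv:2608.12620.
\bibitem{BottTu} R. Bott and L. W. Tu, \emph{Differential Forms in Algebraic Topology} (Springer, 1982).
\bibitem{Olver} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, 1993).
\bibitem{Jenkinson} O. Jenkinson, Ergodic Theory Dynam. Systems \textbf{39}, 2593 (2019).
\bibitem{CAPD} T. Kapela, M. Mrozek, D. Wilczak, and P. Zgliczy\'nski, Commun. Nonlinear Sci. Numer. Simul. \textbf{101}, 105578 (2021), arXiv:2010.07097.
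\bibitem{GW} J. Guckenheimer and R. F. Williams, Publ. Math. IH\'ES \textbf{50}, 59 (1979).
\bibitem{Romano} M. C. Romano, M. Thiel, J. Kurths, I. Z. Kiss, and J. L. Hudson, Europhys. Lett. \textbf{71}, 466 (2005).
\bibitem{PZROK} A. Pikovsky, M. Zaks, M. Rosenblum, G. Osipov, and J. Kurths, Chaos \textbf{7}, 680 (1997).
\bibitem{JosicMar} K. Josi\'c and D. J. Mar, Phys. Rev. E \textbf{64}, 056234 (2001).
\bibitem{Yawata} K. Yawata and H. Nakao, arXiv:2601.01919.
\bibitem{Tonjes} R. T\"onjes and H. Kori, arXiv:1706.07265.
\end{thebibliography}

\end{document}
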